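# Rational singularities of semi-regular loci, one hyperplane at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that every irreducible component of the locus of semi-regular line bundles on a smooth projective variety has rational singularities. We give a short elementary proof. Near a semi-regular point, the locus either fills an open subset of the Picard scheme or is resolved by a transverse intersection of relative hyperplanes. Adding these hyperplanes one at a time gives normality and the required vanishing together. The adjunction formula gives birationality.

## 1. Introduction

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $0$. "Point" means closed point.

A nonzero section $s$ of a line bundle $L$, with divisor $D$, gives an exact sequence
$$H^1(\mathcal O_X)\xrightarrow{\ s\ }H^1(L)\longrightarrow H^1(\mathcal O_D(D))\xrightarrow{\ \partial\ }H^2(\mathcal O_X).$$
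The bundle $L$ is *semi-regular* if $H^0(L)\neq0$ and $\partial$ is injective for every $D\in|L|$. By exactness, the second condition is equivalent to:
$$s\colon H^1(\mathcal O_X)\to H^1(L)\ \text{ is surjective for every nonzero } s\in H^0(L).\tag{SR}$$
Let $W\subset\operatorname{Pic}(X)$ be the reduced closed subscheme of line bundles with a nonzero section. Let $W_{\rm sr}\subset W$ be the set of semi-regular ones.

Recall that $Z$ has *rational singularities* if it is normal and has a resolution $f\colon Y\to Z$ with $R^if_*\mathcal O_Y=0$ for $i>0$. This property is local and independent of the resolution [KM, §5.1].

**Theorem** (Song [S, Theorem 1.1]). *The set $W_{\rm sr}$ is open in $W$, and every irreducible component of $W_{\rm sr}$ has rational singularities.*

### Previous work

For curves, the theorem is due to Kempf [K]. The only proof I know in the literature for arbitrary dimension is Song's, which builds on Ein [E]. It uses:

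- the scheme of divisors and the Severi–Kodaira–Spencer theorem;
- a resolution of the conormal bundle of a fibre of the Abel–Jacobi map, and the regularity of all symmetric powers of that bundle;
- the theorem on formal functions, once for vanishing and once for normality;
- Kovács's criterion for rational singularities [Ko], because the Abel–Jacobi map need not be birational.

There are also closely related results on matrices. Kempf's method gives rational singularities for the maximal minors of a $1$-generic matrix of linear forms; see [BD, Theorem 7.12]. Chau and Kummini [CK] recently gave a short proof of this result, using a Koszul complex, its hypercohomology spectral sequence, and known properties of $1$-generic determinantal ideals. For square matrices of regular functions, Bath and Mustaţă [BM, Theorem 1.3] use arc spaces to show that the determinantal hypersurface has rational singularities exactly when the incidence scheme has the expected codimension and rational singularities.

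### What is new

The contribution is a simpler proof of the full theorem, which uses none of the four items listed above. Semi-regularity is translated into one Jacobian condition on a matrix, and this condition also gives openness. The rest is an induction on one short exact sequence and a comparison of two degrees. Unlike the matrix arguments just cited, the proof needs no tangent cones, spectral sequences, arc spaces or theorems on determinantal ideals. It also applies to singular $X$, and in positive characteristic when $\operatorname{Pic}(X)$ is smooth (§4).

The individual tools are classical. The local matrix, the description of its derivative as a cup product, and the incidence scheme go back to Kempf. The induction is an elementary form of the Koszul computation in his method, in the style of Castelnuovo–Mumford regularity.

The whole proof is in §§2–3.

## 2. A statement about matrices

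If $A$ is a matrix of regular functions and $\xi$ is a tangent vector, $\partial_\xi A$ denotes the matrix of derivatives of the entries along $\xi$.

**Proposition.** *Let $S=\operatorname{Spec}R$ be a smooth affine variety, and let $A$ be a $b\times(r+1)$ matrix over $R$, where $b,r\ge 0$. Suppose that for every $x\in S$ and every nonzero $s\in k^{r+1}$,*
$$T_xS\to k^b,\qquad \xi\mapsto(\partial_\xi A)s,\qquad\text{is surjective.}\tag{$*$}$$
*Then the reduced closed subscheme $Z=\{x\in S:\ker A(x)\ne0\}$ has rational singularities.*

*Proof.* If $b\le r$, then $Z=S$ is smooth. So assume $b>r$.

The $b$ entries of $A(x)s$ are sections of $\mathcal O(1)$ on $S\times\mathbb P^r$. Let $Y_j$ be the subscheme cut out by the first $j$ of them:
$$S\times\mathbb P^r=Y_0\supset Y_1\supset\dots\supset Y_b=:Y.$$
By $(*)$ and the Jacobian criterion, each $Y_j$ is smooth of pure codimension $j$ (or empty). Hence for $j\geq 1$ there are exact sequences
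$$0\to\mathcal O_{Y_{j-1}}(-1)\to\mathcal O_{Y_{j-1}}\to\mathcal O_{Y_j}\to0.\tag{1}$$
Since $Y$ is reduced and its image in $S$ is $Z$, the projection induces a projective surjection $f\colon Y\to Z$.

**Step 1: normality and vanishing.** We claim that for every $j$,
$$R\to H^0(Y_j,\mathcal O)\text{ is surjective},\qquad H^i(Y_j,\mathcal O(-m))=0\ \text{ for } i\ge1,\ m\le i.\tag{2}$$
For $j=0$, this is the cohomology of $\mathbb P^r_R$ [H, III.5.1]: the global functions are $R$, and higher cohomology occurs only when $i=r$ and $m\ge r+1$.

Assume (2) for $j-1$. For $i\ge0$ and $m\le i$, sequence (1) gives an exact sequence
$$H^i(Y_{j-1},\mathcal O(-m))\to H^i(Y_j,\mathcal O(-m))\to H^{i+1}(Y_{j-1},\mathcal O(-m-1))=0.$$
The first map is therefore surjective, so both assertions of (2) pass from $j-1$ to $j$. This proves the claim.

Take $j=b$ and $m=0$. The map $H^0(Z,\mathcal O)\to H^0(Y,\mathcal O)$ is surjective by (2). It is injective because $Z$ is reduced and $f$ is surjective. As $Z$ is affine, we obtain
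$$f_*\mathcal O_Y=\mathcal O_Z,\qquad R^if_*\mathcal O_Y=0\quad(i>0).\tag{3}$$
Since $Y$ is smooth, $H^0(Y,\mathcal O)$ is a product of normal domains, one for each component of $Y$. Thus $Z$ is normal, and $f$ matches the components of $Y$ bijectively with those of $Z$.

**Step 2: birationality.** Choose a smooth dense open subset $U\subset Z$ on which the rank of $A$ is locally constant. Over $U$, the map $f$ is the projective bundle of lines in $\ker(A|_U)$. Let $F$ be one of its fibres. It is a linear subspace $\mathbb P^e\subset\mathbb P^r$, and its normal bundle in $Y$ is trivial.

Apply adjunction to $F\subset Y$ and to $Y\subset S\times\mathbb P^r$:
$$\mathcal O_F(-e-1)\cong\omega_F\cong\omega_Y|_F\cong\mathcal O_F(b-r-1).$$
If $e>0$, this gives $-e-1=b-r-1\ge0$, which is impossible. So $e=0$, and $f$ is an isomorphism over $U$. Hence $f$ is a resolution, and (3) finishes the proof. ∎

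## 3. Proof of the theorem

We use two standard facts.

**(A) The Picard scheme** [Kl, §§4–5]. The scheme $\operatorname{Pic}(X)$ is smooth, and there is a Poincaré bundle $\mathcal L$ on $X\times\operatorname{Pic}(X)$. Write $L_x$ for the line bundle corresponding to a point $x$. The tangent space at $x$ is $H^1(\mathcal O_X)$. If $L_x$ has transition functions $g_{\alpha\beta}$, the class $\xi=[\xi_{\alpha\beta}]$ corresponds to the deformation over $k[\varepsilon]$, $\varepsilon^2=0$, with transition functions $g_{\alpha\beta}(1+\varepsilon\xi_{\alpha\beta})$.

**(B) Cohomology and base change** [M, §5]; see also [H, III.12.2]. Let $S=\operatorname{Spec}R\subset\operatorname{Pic}(X)$ be an affine open set. There is a finite complex $K=(K^0\to K^1\to\cdots)$ of finitely generated projective $R$-modules with isomorphisms
$$H^i(K\otimes_RM)\cong H^i(X\times S,\mathcal L\otimes_RM)$$
for all $R$-modules $M$. These are induced by a map from $K$ to a Čech complex, so they are natural in $M$ and commute with connecting homomorphisms.

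Fix a semi-regular $L$, and let $o=[L]$. Let $S$ be a connected affine neighbourhood of $o$, which we shrink as needed.

**The matrix.** We may assume that the $K^i$ are free. If an entry of a differential is nonzero at $o$, shrink $S$ to make it a unit. A change of bases then splits off a summand $R\xrightarrow{\sim}R$ of $K$, which we discard. After finitely many steps, all differentials vanish at $o$. The first differential is then a matrix
$$A\colon R^{r+1}\to R^b,\qquad r+1=h^0(L),\quad b=h^1(L).$$
For each $x\in S$ we have $H^0(L_x)=\ker A(x)$, so
$$W\cap S=\{x\in S:\ker A(x)\neq0\}.$$
The space $H^1(L_x)$ is a subquotient of $k^b$, and it equals $k^b$ when $x=o$.

**Its derivative.** Let $x\in S$, $s\in\ker A(x)=H^0(L_x)$ and $\xi\in T_xS=H^1(\mathcal O_X)$. Then
$$(\partial_\xi A)s\in k^b\ \text{ is a cocycle representing }\ s\cdot\xi\in H^1(L_x).\tag{4}$$
To see this, make $k[\varepsilon]$ an $R$-algebra by $a\mapsto a(x)+\varepsilon\,\partial_\xi a$. Compute in two ways the image of $s$ under the connecting homomorphism of
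$$0\to k\xrightarrow{\ \varepsilon\ }k[\varepsilon]\to k\to0.$$
In $K\otimes k[\varepsilon]$, the constant lift of $s$ has coboundary
$$\bigl(A(x)+\varepsilon\,\partial_\xi A\bigr)s=\varepsilon\,(\partial_\xi A)s.$$
In the Čech complex, $s$ is given by functions $s_\alpha=g_{\alpha\beta}s_\beta$. Their constant lifts have coboundary
$$g_{\alpha\beta}(1+\varepsilon\xi_{\alpha\beta})s_\beta-s_\alpha=\varepsilon\,s_\alpha\xi_{\alpha\beta}.$$
By (B), the two coefficients of $\varepsilon$ represent the same class. This proves (4).

**Conclusion.** At $x=o$ we have $H^0(L)=k^{r+1}$ and $H^1(L)=k^b$. By (4), condition (SR) therefore says exactly that $(*)$ holds at $o$ for all $s\ne0$.

The pairs $(x,[s])$ at which $(*)$ fails form a closed subset of $S\times\mathbb P^r$. Its image in $S$ is closed and misses $o$. After shrinking $S$, condition $(*)$ holds everywhere. By the Proposition, $W\cap S$ has rational singularities.

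Now let $x\in W\cap S$ and $0\ne s\in H^0(L_x)$. By $(*)$, every vector of $k^b$, and in particular every cocycle, has the form $(\partial_\xi A)s$. By (4), $L_x$ satisfies (SR). Hence $W\cap S\subset W_{\rm sr}$.

Since $L$ was arbitrary, $W_{\rm sr}$ is open in $W$ and has rational singularities. It is normal, so its irreducible components are open in it. Each of them therefore has rational singularities. ∎

## 4. Complements

These remarks are not needed for the theorem.

**1. Dimension.** At a semi-regular $L$, the codimension of $W$ in $\operatorname{Pic}(X)$ is
$$\max\{0,\ h^1(L)-h^0(L)+1\}.$$
Indeed, either $b\le r$ and $W\cap S=S$, or $W\cap S$ is birational to $Y$, which has dimension $\dim S+r-b$. In the second case, Step 2 also shows that a general line bundle in the component through $L$ has $h^0=1$.

**2. Singular varieties and positive characteristic.** Let $X$ be any integral projective variety over an algebraically closed field. Assume that $\operatorname{Pic}(X)$ is smooth, which is automatic in characteristic $0$. Then (A) and (B) still hold, and the proof gives, locally on $W_{\rm sr}$, a resolution satisfying (3).

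In positive characteristic, a rational resolution is also required to satisfy $R^if_*\omega_Y=0$ for $i>0$. If $b\le r$, the identity map is such a resolution. If $b>r$, shrink $S$ so that $\omega_S$ is trivial. Then $\omega_Y\cong\mathcal O_Y(b-r-1)$, and the vanishing is the case $m=r+1-b\le0$ of (2).

**3. Scheme structure.** Like Song, we have treated the components of $W_{\rm sr}$ as varieties. The determinantal structure, defined by the $(r+1)$-minors of $A$, gives the same scheme. This is clear when $b\le r$, since the ideal is zero.

When $b>r$, the determinantal scheme has the expected codimension $b-r$. A scheme of maximal minors of the expected codimension in a smooth variety is Cohen–Macaulay [EN], so it suffices to show that it is generically reduced. By Step 2, $A$ has rank $r$ at a general point of each component. Near such a point, row and column operations bring $A$ to the form
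$$\begin{pmatrix}I_r&0\\0&a\end{pmatrix},$$
where $a$ is a column of $b-r$ functions. There the determinantal scheme is $\{a=0\}$. The smooth scheme $Y$ maps isomorphically onto it over this neighbourhood, so it is reduced.
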